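# No splash singularities for α‑SQG patches for any α < 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $\alpha\in(\frac14,\frac12)$, the boundaries of α‑SQG patches cannot touch in finite time while they remain bounded in $C^{1/(1-2\alpha)}$. No assumption is made on the number of colliding branches or on the set where they touch. This was previously known only for $\alpha\le\frac14$. We also obtain a time‑integrated criterion, and we extend the $H^3$ continuation criterion without an arc‑chord condition from $\alpha\le\frac14$ to $\alpha\le\frac3{10}$.

## 1. Introduction

### 1.1 Setting

Let $0<\alpha<\frac12$, and put
$$\beta=1-2\alpha,\qquad \sigma=1/\beta .$$
For $s>0$ we write $C^s=C^{k,s-k}$ with $k=\lceil s\rceil-1$. Thus a $C^s$ function differs from its Taylor polynomial of degree $<s$ by $O(|x|^s)$.

We use the definition of patch solutions from [KYZ, JZ1]. Let $\theta_1,\dots,\theta_N\neq0$. For $t\in[0,T)$, let $\Omega_1(t),\dots,\Omega_N(t)$ be bounded open sets whose boundaries are pairwise disjoint simple closed curves, each continuous in $t$ for the Hausdorff distance $d_H$. The sets may be nested. Put $\Gamma(t)=\bigcup_n\partial\Omega_n(t)$ and
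$$u(X,t)=\sum_n\theta_n\int_{\Omega_n(t)}\frac{(X-Y)^\perp}{|X-Y|^{2+2\alpha}}\,dY,\qquad (v_1,v_2)^\perp=(-v_2,v_1).$$
This family is a *patch solution* if, for each $t\in(0,T)$,
$$d_H\big(\Gamma(t+h),\{X+hu(X,t):X\in\Gamma(t)\}\big)=o(h)\quad\text{as }h\to0. \tag{1.1}$$

Let $z_n(\cdot,t)$ be a counterclockwise constant‑speed parametrization of $\partial\Omega_n(t)$ on $\mathbb T=\mathbb R/2\pi\mathbb Z$. Set $\|\Omega(t)\|_{C^s}=\sum_n\|z_n(\cdot,t)\|_{C^s}$, and define $\|\Omega(t)\|_{H^3}$ similarly. A *$C^s$ patch solution* is one whose $C^s$ norm is bounded on compact subintervals of $[0,T)$.

We say that a *splash* occurs at $T<\infty$ if $\sup_{t<T}\operatorname{ac}(t)=\infty$, where
$$\operatorname{ac}(t)=\sup_{(n,\xi)\ne(n',\xi')}\frac{|n-n'|+|\xi-\xi'|}{|z_n(\xi,t)-z_{n'}(\xi',t)|}.$$
This covers every collision or self‑intersection, of any number of branches.

### 1.2 Previous results

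Gancedo and Strain [GS] excluded the collision of two smooth branches for the SQG equation.

Kiselev and Luo [KL] treated all $\alpha\in(0,1)$, assuming that exactly two branches touch, at a single point, and that the solution stays regular elsewhere. For $\alpha\le\frac12$ they showed that such a splash forces $\int_0^T\|\partial\Omega\|_{C^{1,\gamma}}^{2\alpha/\gamma}dt=\infty$ for $2\alpha\le\gamma\le1$, with norms taken in arclength.

To my knowledge, the best result without geometric assumptions is the following.

**Theorem (Jeon–Zlatoš [JZ1, Theorem 1.3]).** *If $\alpha\le\frac14$, $T<\infty$ and $\sup_{t<T}\|\Omega(t)\|_{C^\sigma}<\infty$, then no splash occurs at $T$.*

For $\alpha>\frac14$, [JZ1] excludes only splashes in which at most two branches meet at any location. The general case is left open there, with the comment that higher regularity does not rescue their estimates and that "a different (dynamical) approach will be needed for $\alpha>\frac14$ (if the result extends to this range at all)". The later work [JZ2] on touching patches concerns $\alpha\le\frac16$.

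### 1.3 New results

**Theorem 1.** *Let $\frac14<\alpha<\frac12$ and $T<\infty$. If a patch solution satisfies*
$$\sup_{t<T}\|\Omega(t)\|_{C^{1/(1-2\alpha)}}<\infty,$$
*then no splash occurs at $T$.*

Thus the Jeon–Zlatoš theorem holds, with the same exponent, for all $0<\alpha<\frac12$. We also obtain a criterion of the form given in [KL], with no geometric hypothesis.

**Theorem 2.** *Let $\frac14<\alpha<\frac12$, $s>\sigma$ and $q>\sigma/(s-\sigma)$. If a $C^s$ patch solution has a splash at $T<\infty$, then*
$$\int_0^T\|\Omega(t)\|_{C^s}^q\,dt=\infty .$$

By [KYZ, Theorem 1.5], as stated in [JZ1], $H^3$ data generate a unique $H^3$ patch solution when $\alpha<\frac12$. If its maximal time $T$ is finite, then either the $H^3$ norm or $\operatorname{ac}(t)$ is unbounded on $[0,T)$. Since $H^3(\mathbb T)\subset C^{5/2}$, and $\sigma\le\frac52$ for $\alpha\le\frac3{10}$, Theorem 1 gives the following statement, which was known for $\alpha\le\frac14$ [JZ1].

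**Corollary 3.** *Let $\frac14<\alpha\le\frac3{10}$. If the maximal time $T$ of an $H^3$ patch solution is finite, then $\sup_{t<T}\|\Omega(t)\|_{H^3}=\infty$.*

Our proof is by contradiction and gives no rate for the distance between branches. It does not cover $\alpha\ge\frac12$, and we do not prove that $\sigma$ is optimal. For two‑branch splashes, [KL] and [JZ1] need less regularity than we do.

### 1.4 Idea of the proof

The earlier proofs estimate the relative velocity of two closest points at a fixed time. We instead use conservation of area in the thin layers between adjacent branches. The use of the area between two transported curves goes back at least to Córdoba and Fefferman [CF].

As observed in [JZ2], a contact of order $m$ produces a tangential velocity of size $|x|^{m\beta}$, which is not Lipschitz when $m<\sigma$. In exactly this case, however, $m\beta\in(0,1)$. The dangerous part of the area flux therefore consists of *non‑integer* powers of $x$, while the Taylor expansion of the layer thickness contains only integer powers.

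We test the conservation law with functionals that separate these two kinds of powers. This shows that a contact at time $T$ must already be present before $T$.

From now on $\frac14<\alpha<\frac12$, so that $0<\beta<\frac12$ and $\sigma>2$.

## 2. The local picture near a splash

Consider a $C^\sigma$ patch solution. The areas $|\Omega_n(t)|$ are conserved [KYZ, Remark 3 after Definition 1.2]. Hence the lengths of the curves are bounded below, and $V=\sup_t\|u(\cdot,t)\|_\infty<\infty$. By (1.1) and continuity,
$$d_H(\Gamma(t),\Gamma(t'))\le V|t-t'|. \tag{2.1}$$
We also have
$$t_k\to t<T\quad\Longrightarrow\quad z_n(\cdot,t_k)\to z_n(\cdot,t)\text{ in }C^1,\text{ up to shifts of the parameter.} \tag{2.2}$$
Indeed, the sequence is precompact in $C^1$. Any limit is a constant‑speed immersion onto $\partial\Omega_n(t)$, hence a covering map. Its rotation index is one, so it traverses $\partial\Omega_n(t)$ once, counterclockwise.

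It follows that $u$ is continuous on $\mathbb R^2\times[0,T)$ and that $\operatorname{ac}$ is bounded on compact subintervals of $[0,T)$.

**Standing assumption for Sections 2–5.** We suppose that $\sup_{t<T}\|\Omega(t)\|_{C^\sigma}<\infty$ and that a splash occurs at $T$. We will derive a contradiction. Constants may depend on the solution.

**Lemma 4.** *After a rigid motion, there are $\delta\in(0,1)$, $T_0\in(0,T)$, $J\ge2$ and functions $f_1,\dots,f_J$ on $[-\delta,\delta]\times[T_0,T]$ with the following properties, where $Q=[-\delta,\delta]^2$.*

1. *For $t<T$, the set $\Gamma(t)\cap Q$ is the union of the graphs of $f_1<\dots<f_J$, and $|\partial_xf_j|\le1$. The patch to which each graph belongs, and its orientation, do not depend on $t$.*
2. *The $f_j(\cdot,t)$ are uniformly bounded in $C^\sigma$, and $\partial_x^lf_j$ is jointly continuous for $l<\sigma$. Moreover $f_j(0,T)=0$.*
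3. *For $t<T$ and $|x|<\delta$,*
$$\partial_tf_j=u_2(x,f_j,t)-u_1(x,f_j,t)\,\partial_xf_j. \tag{2.3}$$

*Proof.* By (2.1), $\Gamma(t)$ converges to a compact set $\Gamma(T)$ as $t\to T$. Every sequence $t_k\to T$ has a subsequence along which all the $z_n(\cdot,t_k)$ converge in $C^1$. Call the result a *limit configuration*. It consists of immersed curves whose union is $\Gamma(T)$. It has no transversal crossings, because these would persist at the times $t_k$.

The quotient defining $\operatorname{ac}(t)$ is uniformly bounded when $n=n'$ and $|\xi-\xi'|$ is small. So some limit configuration passes at least twice through one point, which we take as the origin. Its finitely many branches through the origin share a tangent line, which we take as the $x$‑axis. Thus $y=o(|x|)$ on $\Gamma(T)$ near the origin. Consequently *every* limit configuration is horizontal whenever it passes through the origin.

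By compactness, we can choose $\delta$ and $T_0$ so that:

- $\Gamma(T)\cap2Q\subset\{|y|\le|x|/2\}$;
- for $T_0\le t<T$, the set $\Gamma(t)\cap Q$ lies in $\{|y|<3\delta/4\}$ and has slopes in $[-1,1]$.

Then $\Gamma(t)\cap Q$ is a finite union of disjoint graphs over $[-\delta,\delta]$, uniformly bounded in $C^\sigma$. By (2.2), they depend continuously on $t$ in $C^1$. Their number, patch labels and orientations are locally constant, hence constant. The two passages through the origin give $J\ge2$.

Applying (1.1) at the point $(x,f_j(x,t))$ gives
$$f_j(x+hu_1,t+h)=f_j(x,t)+hu_2+o(h).$$
Since $\partial_xf_j$ is jointly continuous, (2.3) follows. In particular $f_j$ is Lipschitz in time and extends to $t=T$. Interpolation gives the continuity of the derivatives of order $l<\sigma$. Finally, $(0,f_j(0,T))\in\Gamma(T)\cap Q$ forces $f_j(0,T)=0$. ∎

Define the *gaps* $g_i=f_{i+1}-f_i$ for $1\le i<J$. We have $u=(-\partial_y\psi,\partial_x\psi)$ with $\psi(\cdot,t)\in C^1$, so (2.3) reads $\partial_tf_j=\partial_x[\psi(x,f_j,t)]$. Therefore
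$$\partial_tg_i+\partial_x\int_{f_i}^{f_{i+1}}u_1\,dy=0. \tag{2.4}$$

## 3. The velocity in a thin layer

By Green's formula,
$$u(X)=\frac1{2\alpha}\sum_n\theta_n\oint_{\partial\Omega_n}|X-Y|^{-2\alpha}\,dY .$$
Fix $\chi\in C_c^\infty(-\delta/2,\delta/2)$ with $\chi=1$ near $0$. On $\frac12Q$ we then have
$$u_1(x,y,t)=S(x,y,t)+\sum_{j=1}^J\vartheta_j\,W_{f_j(\cdot,t)}\big(x,\,y-f_j(x,t)\big), \tag{3.1}$$
where the $\vartheta_j$ are constants and
$$W_f(x,v)=\int\frac{\chi(h)\,dh}{\big(h^2+(v+f(x)-f(x+h))^2\big)^\alpha}.$$
The function $S$ collects the contribution of $\Gamma(t)\setminus Q$ and the integrals over the graphs with weight $1-\chi(x'-x)$. These kernels are nonsingular and $\Gamma(t)$ has bounded length. So each spatial derivative of $S$ is bounded, uniformly in $t$.

**Lemma 5.** *Let $\|f\|_{C^\sigma[-\delta,\delta]}\le M$ and $|x_0|\le\delta/4$. There are polynomials $\Pi,\Pi_+,\Pi_-$ such that, for $|x|,|v|\le\delta/4$ and $\pm v\ge0$,*
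$$W_f(x_0+x,v)=\Pi(x,v)+|v|^\beta\,\Pi_\pm(x,v)+O\big((|x|+|v|)^{\sigma-1}\big).$$
*Their degrees are bounded in terms of $\alpha$. Their coefficients and the implied constant are bounded in terms of $\alpha,M,\delta,\chi$. Moreover,*
$$\Pi_\pm(0,0)=-c_\alpha\big(1+f'(x_0)^2\big)^{\alpha-1},\qquad c_\alpha=\int_{\mathbb R}\big(|\eta|^{-2\alpha}-(1+\eta^2)^{-\alpha}\big)d\eta>0 .$$

*Proof.* Put
$$D(x,\eta)=\int_0^1f'(x_0+x+\lambda\eta)\,d\lambda,\qquad \mathcal K(h,v,D)=\big(h^2+(v-hD)^2\big)^{-\alpha}.$$
Then $W_f(x_0+x,v)=\int\chi(h)\,\mathcal K(h,v,D(x,h))\,dh$, and $D$ is bounded in $C^{\sigma-1}$. The kernel $\mathcal K$ is smooth for $(h,v)\ne0$ and positively homogeneous of degree $-2\alpha$ in $(h,v)$.

Taylor expansion in $x$ gives
$$\mathcal K(h,v,D(x,\eta))=\sum_{0\le a<\sigma-1}x^a\mathcal K_a(h,v,\eta)+O\big(|x|^{\sigma-1}|h|^{-2\alpha}\big).$$
The error is integrable in $h$, since $2\alpha<1$. Fix $a$ and put $p=\sigma-1-a>0$. By the chain rule,
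$$\|\partial_v^k\mathcal K_a(h,v,\cdot)\|_{C^p}\le C_k(|h|+|v|)^{-2\alpha-k}\qquad(k\ge0).$$
Expanding in $\eta$ and then setting $\eta=h$, we get
$$\mathcal K_a(h,v,h)=\sum_{0\le n<p}H_n(h,v)+E(h,v),\qquad|\partial_v^kE|\le C_k|h|^{p-2\alpha-k}.$$
Here $H_n$ is smooth away from the origin and positively homogeneous of degree $n-2\alpha$.

*The remainder.* For $k=\lceil p\rceil-1$,
$$|\partial_v^kE(h,v)-\partial_v^kE(h,v')|\le C|h|^{p-2\alpha-k}\min\Big(1,\frac{|v-v'|}{|h|}\Big)\le C|h|^{-2\alpha}|v-v'|^{p-k}.$$
So $\int\chi E\,dh$ is bounded in $C^p$ as a function of $v$. It therefore equals a polynomial plus $O(|v|^p)$.

*The homogeneous terms.* Let $I(v)=\int\chi H_n\,dh$. Euler's identity reads $v\partial_vH_n+\partial_h(hH_n)=(n+\beta)H_n$. Hence, for $v\ne0$,
$$vI'(v)-(n+\beta)I(v)=\int\chi'(h)\,h\,H_n(h,v)\,dh .$$
The right side is smooth across $v=0$, so it equals $\sum_{k<\sigma}e_kv^k+O(|v|^\sigma)$. The number $n+\beta$ is not an integer and is less than $\sigma$. Solving the ODE on each half‑line gives
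$$I(v)=\sum_{k<\sigma}\frac{e_kv^k}{k-n-\beta}+C_\pm|v|^{n+\beta}+O(|v|^\sigma),\qquad0<\pm v\le1 .$$
Evaluating at $v=\pm1$ shows that $C_\pm$ are bounded. Summing over $n$ and $a$, and using $|x|^a|v|^p\le(|x|+|v|)^{\sigma-1}$, proves the expansion for $v\neq0$. It extends to $v=0$ by continuity.

*The leading coefficient.* The value $\Pi_\pm(0,0)$ is the constant $C_\pm$ for $a=n=0$, that is, $\lim_{v\to0^\pm}|v|^{-\beta}(I(v)-I(0))$. Write $D_0=f'(x_0)$. By scaling and the substitution $\eta=(1+D_0^2)h\mp D_0$, this limit equals
$$\int_{\mathbb R}\big[\mathcal K(h,\pm1,D_0)-\mathcal K(h,0,D_0)\big]dh=(1+D_0^2)^{\alpha-1}\int_{\mathbb R}\big[(1+\eta^2)^{-\alpha}-|\eta\pm D_0|^{-2\alpha}\big]d\eta .$$
The formula follows because $\int_{\mathbb R}(|\eta\pm D_0|^{-2\alpha}-|\eta|^{-2\alpha})\,d\eta=0$. ∎

### A moving frame

Increasing $T_0$ if necessary, define for $|x|\le\delta/4$ and $T_0\le t<T$
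$$u_{\rm reg}(x,t)=S(x,f_1(x,t),t)+\sum_j\vartheta_jW_{f_j(\cdot,t)}(x,0).$$
This function is continuous, and it is uniformly bounded in $C^{\sigma-1}$ in $x$. Since $\sigma-1>1$, its $x$‑derivative is bounded and continuous.

Let $x_*(t)$ solve $\dot x_*=u_{\rm reg}(x_*,t)$ with $x_*(T)=0$, increasing $T_0$ again if needed. Put
$$\gamma(t)=\partial_xu_{\rm reg}(x_*(t),t),\qquad\mu(t)=\exp\int_t^T\gamma(t')\,dt' .$$
**From now on $f_j(x,t)$ and $g_i(x,t)$ denote the original functions evaluated at $(x_*(t)+x,t)$.** Equation (2.4) becomes
$$\partial_tg_i+\partial_x(g_i\bar u_i)=0,\qquad \bar u_i=\int_0^1u_1(x_*+x,f_i+\lambda g_i,t)\,d\lambda-\dot x_* . \tag{3.2}$$

Let $d_{ij}$ be the vertical distance from the $i$‑th layer to the $j$‑th graph:
$$d_{ij}=f_i-f_j\quad(j\le i),\qquad d_{ij}=f_j-f_{i+1}\quad(j>i).$$
Each $d_{ij}$ is a sum of distinct gaps, possibly empty. Define
$$G_{ij}[p]=\int_0^1(d_{ij}+\lambda g_i)^p\,d\lambda,\qquad B_j(t)=-c_\alpha\big(1+\partial_xf_j(0,t)^2\big)^{\alpha-1}.$$

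In (3.1), apply Lemma 5 with $x_0=x_*(t)$, and expand $S(x_*+x,f_1(x,t)+v,t)$ in $(x,v)$. The polynomial terms that do not involve $v$ add up to $u_{\rm reg}(x_*+x,t)+O(|x|^{\sigma-1})$. Their first two coefficients are therefore $\dot x_*$ and $\gamma$. Averaging over the layer gives, for small $|x|$ and $T-t$,
$$\begin{aligned}\bar u_i={}&\gamma x+x^2\mathsf p(x)+\sum_j\sum_{a\ge0,\,b\ge1}*\,x^aG_{ij}[b]+O\Big(\big(|x|+\textstyle\sum_kg_k\big)^{\sigma-1}\Big)\\&+\sum_j\vartheta_jB_j\,G_{ij}[\beta]+\sum_j\sum_{a+b\ge1}*\,x^aG_{ij}[\beta+b].\end{aligned} \tag{3.3}$$
Here $a,b$ are nonnegative integers bounded in terms of $\alpha$, and each $*$ is a bounded function of $t$. Here and below, $\mathsf p$ denotes a polynomial whose degree is bounded in terms of $\alpha$ and whose coefficients are bounded functions of $t$.

## 4. The structure of the flux

### 4.1 Orders of contact and the scale $R$

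Write
$$g_i=P_i+\rho_i,\qquad P_i(x,t)=\sum_{0\le l<\sigma}c_{il}(t)x^l,\qquad|\rho_i|\le C|x|^\sigma .$$
The coefficients $c_{il}$ are continuous up to $t=T$.

Let $m_i$ be the least $l<\sigma$ with $c_{il}(T)\ne0$. If there is none, put $m_i=\sigma$. Since $g_i(\cdot,T)\ge0$ vanishes at $0$, we have $m_i\ge2$. If $m_i<\sigma$, then $A_i:=c_{im_i}(T)>0$.

Define
$$\nu_i=\sigma-1+m_i\beta .$$
We have $\nu_i-m_i=(\sigma-m_i)(1-\beta)$ and $1-m_i\beta=(\sigma-m_i)\beta$. Since $\beta<\frac12$, it follows that
$$m_i\le m_i+(1-m_i\beta)\le\nu_i\le\sigma,\qquad\nu_i>\sigma-1. \tag{4.1}$$

Let $\mathcal I$ be the set of pairs $(i,l)$ with $l$ an integer, $0\le l\le m_i$ and $l<\sigma$. Then $\nu_i>l$ on $\mathcal I$. For small $\tau>0$, define
$$e_{il}(t)=c_{il}(t)-\mu(t)^{l+1}c_{il}(T),\qquad R=R(\tau)=\max_{T-\tau\le t\le T}\ \max_{(i,l)\in\mathcal I}|e_{il}(t)|^{1/(\nu_i-l)}. \tag{4.2}$$
By continuity, $R\to0$ as $\tau\to0$. Also $R>0$, because $e_{i0}(t)=g_i(0,t)>0$ for $t<T$.

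**Conventions.** Fix $\varepsilon\in(0,\frac12)$ and put $r=\varepsilon R$. Below, $t\in[T-\tau,T)$ and $x\in[r,2r]$, and $\tau$ is small depending on $\varepsilon$. In particular $R\le1$ and $\frac12\le\mu\le2$. Constants in $C$ and $O(\cdot)$ are independent of both $\varepsilon$ and $\tau$. Constants in $C_\varepsilon$ and $O_\varepsilon(\cdot)$ may depend on $\varepsilon$, but not on $\tau$.

By (4.2), $|e_{il}|x^l\le R^{\nu_i}$ on $\mathcal I$, and $e_{il}=c_{il}$ for $l<m_i$. Together with (4.1), this gives
$$g_i=\sum_{m_i\le l<\sigma}c_{il}x^l+O(R^{\nu_i}),\qquad |g_i|+|P_i|\le CR^{m_i},\qquad|c_{i1}|\le R. \tag{4.3}$$
If $m_i<\sigma$, it also gives
$$g_i,\ P_i=A_i\mu^{m_i+1}x^{m_i}+O\big(R^{m_i+1-m_i\beta}\big). \tag{4.4}$$

### 4.2 Fractional powers of sums of gaps

Consider $h=\sum_k\lambda_kg_k$ with constants $\lambda_k\in[0,1]$, and put $P_h=\sum_k\lambda_kP_k$.

- We say $h$ has *order $\sigma$* if $\lambda_k=0$ whenever $m_k<\sigma$. This includes $h=0$.
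- We say $h$ has *order $m<\sigma$* if $\lambda_k=0$ whenever $m_k<m$, and $\lambda_k=1$ for some $k$ with $m_k=m$. We then put $A(h)=\sum_{m_k=m}\lambda_kA_k$, which is bounded above and below by positive constants.

In both cases $h=O(R^m)$, where $m$ is the order.

Let $h$ have order $m<\sigma$. If $m_k>m$, then $m_k\ge\min(m+1,\sigma)\ge m+1-m\beta$. So (4.3) and (4.4) yield
$$h,\ P_h=A(h)\mu^{m+1}x^m\big(1+O_\varepsilon(R^{1-m\beta})\big). \tag{4.5}$$
Consequently,
$$h^\beta=\big(A(h)\mu^{m+1}\big)^\beta x^{m\beta}+O_\varepsilon(R). \tag{4.6}$$

Define
$$\mathcal S=\operatorname{span}\{x^{m\beta+k}:\ m,k\in\mathbb Z,\ 2\le m<\sigma,\ |k|\le K\}.$$
**None of these exponents is an integer**, because $0<m\beta<1$. The integer $K>\sigma+1$ depends only on $\alpha$. We take it large enough to accommodate all the finite expansions in this section, including their products with polynomials of degree $<\sigma$. We will need no bound on the coefficients of elements of $\mathcal S$.

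**Lemma 6.** *Let $h$ have order $m$, and let $a,b\ge0$ be integers bounded in terms of $\alpha$.*

1. *If $m<\sigma$, then $x^ah^{\beta+b}\in\mathcal S+O_\varepsilon(R^{\sigma-m(1-\beta)})$.*
2. *If $m\le\sigma$ and $b\ge1$, then $x^ah^{\beta+b}\in\mathcal S+O_\varepsilon(R^{\sigma+m\beta})$.*

*Proof.* If $m=\sigma$ and $b\ge1$, then $h^{\beta+b}=O(R^{\sigma(1+\beta)})$, which is the claim.

Let $m<\sigma$. By (4.5), $P_h=A(h)\mu^{m+1}x^m(1+\zeta)$, where $\zeta$ is a Laurent polynomial with exponents in $(-\sigma,\sigma)$ and $\zeta=O_\varepsilon(R^{1-m\beta})$. Expand $(1+\zeta)^{\beta+b}$ to an order $n$ with $n(1-m\beta)\ge\sigma+1$. This shows that
$$x^aP_h^{\beta+b}\in\mathcal S+O_\varepsilon(R^{\sigma+1}).$$
Since $|h-P_h|\le CR^\sigma$, the mean value theorem and (4.5) give
$$|h^{\beta+b}-P_h^{\beta+b}|\le C_\varepsilon R^{\sigma+m(\beta+b-1)}.$$
Both claims follow. ∎

### 4.3 The flux

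Let $m_{ij}$ be the order of $d_{ij}$. For integers $2\le m<m_i$, define
$$L_{im}=\sum_{j:\ m_{ij}=m}\vartheta_jA(d_{ij})^\beta,$$
and put
$$U_i(x,t)=B_1(t)\sum_{2\le m<m_i}L_{im}\,\mu(t)^{(m+1)\beta}\,x^{m\beta}.$$
The numbers $L_{im}$ are determined by the configuration at time $T$. They do not depend on $t$, $\tau$ or $\varepsilon$.

**Proposition 7.** *For each $i$,*
$$\bar u_i=U_i+O_\varepsilon(R^{m_i\beta}), \tag{4.7}$$
$$g_i\bar u_i=\gamma xP_i+\mathsf q_i+\mathsf s_i+\rho_iU_i+O_\varepsilon(R^{\nu_i+1}). \tag{4.8}$$
*Here $\mathsf s_i(\cdot,t)\in\mathcal S$, and $\mathsf q_i(\cdot,t)$ is a polynomial containing only monomials with degrees in $[m_i+2,K]$.*

*Proof.* Note that $m_i\beta\le1$ and $\nu_i+1=\sigma+m_i\beta\le\sigma+1$.

*The first line of (3.3).* By (4.1) and (4.3), every gap has the form $x^2\mathsf p+O(R^{\sigma-1})$. Hence so does $x^aG_{ij}[b]$ for $b\ge1$. The first line of (3.3) therefore equals
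$$\gamma x+x^2\mathsf p+O(R^{\sigma-1}).$$
This is $O(R)$, which is admissible in (4.7). Multiplying the three terms by $g_i$ and using (4.3), we get
$$\gamma xg_i=\gamma xP_i+O(R^{\sigma+1}),\qquad x^2\mathsf p\,g_i=\mathsf q_i+O(R^{\nu_i+2}),\qquad g_i\,O(R^{\sigma-1})=O(R^{\sigma+1}).$$

*The second line of (3.3).* Consider one term $F=x^aG_{ij}[\beta+b]$ with $a,b\ge0$.

Suppose first that $m_{ij}\ge m_i$. Then $F=O(R^{m_i\beta})$, and
$$g_iF=\frac{x^a}{\beta+b+1}\Big((d_{ij}+g_i)^{\beta+b+1}-d_{ij}^{\beta+b+1}\Big).$$
Both $d_{ij}+g_i$ and $d_{ij}$ have order at least $m_i$. So Lemma 6(2) gives $g_iF\in\mathcal S+O_\varepsilon(R^{\nu_i+1})$.

Suppose now that $m:=m_{ij}<m_i$. For each $\lambda\in[0,1]$, the function $h=d_{ij}+\lambda g_i$ has order $m$, and $A(h)=A(d_{ij})$. By (4.6), $F=F_0+O_\varepsilon(R)$, where
$$F_0=\big(A(d_{ij})\mu^{m+1}\big)^\beta x^{m\beta}\ \text{ if }a=b=0,\qquad F_0=0\ \text{ otherwise}.$$
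Split $g_iF=P_iF+\rho_iF$. The second part is $\rho_iF_0+O_\varepsilon(R^{\sigma+1})$. For the first part, we integrate Lemma 6(1) in $\lambda$ and use (4.3):
$$P_iF\in\mathcal S+O_\varepsilon\big(R^{m_i+\sigma-m(1-\beta)}\big).$$
The exponent here equals $\nu_i+1+(m_i-m)(1-\beta)$, which exceeds $\nu_i+1$.

Finally, $|B_j-B_1|\le C\sum_k|c_{k1}|\le CR$ by (4.3). So the terms $F_0$, with their coefficients $\vartheta_jB_j$, add up to $U_i+O(R)$. This proves (4.7) and (4.8). ∎

## 5. Proof of Theorem 1

### Extracting coefficients

Let $\mathcal E$ be the finite set consisting of $0,1,\dots,K$ and the exponents in the definition of $\mathcal S$. The functions $\xi^p$, $p\in\mathcal E$, are linearly independent on $[1,2]$. So there are $\varphi_p\in C[1,2]$ with
$$\int_1^2\varphi_p(\xi)\,\xi^{p'}d\xi=\delta_{pp'}\qquad(p,p'\in\mathcal E).$$
Put
$$[F]_p=r^{-p}\int_1^2\varphi_p(\xi)F(r\xi)\,d\xi .$$
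Then
$$[x^{p'}]_p=\delta_{pp'},\qquad|[F]_p|\le Cr^{-p}\sup_{[r,2r]}|F|. \tag{5.1}$$

Let $M_i(x,t)=\int_0^xg_i(x',t)\,dx'$. We have
$$M_i=\sum_{l<\sigma}\frac{c_{il}}{l+1}x^{l+1}+O(r^{\sigma+1}), \tag{5.2}$$
and this holds at $t=T$ as well. By (3.2), $\partial_tM_i=(g_i\bar u_i)(0,t)-(g_i\bar u_i)(x,t)$. For $p\ne0$ the functional $[\,\cdot\,]_p$ annihilates constants, so
$$\frac d{dt}[M_i]_p=-[g_i\bar u_i]_p . \tag{5.3}$$

### The main estimate

We claim that, if $\tau$ is small enough depending on $\varepsilon$, then
$$|e_{il}(t)|\le Cr^{\sigma-l}+C_\varepsilon\tau R^{\nu_i-l}\qquad\text{for all }(i,l)\in\mathcal I,\ t\in[T-\tau,T]. \tag{5.4}$$

**Step 1: a general bound.** Fix $(i,l)\in\mathcal I$ and let $y=(l+1)[M_i]_{l+1}$. By (5.1) and (5.2), $y=c_{il}+O(r^{\sigma-l})$.

The functional $[\,\cdot\,]_{l+1}$ annihilates $\mathcal S$. It also annihilates $\mathsf q_i$, because $l+1<m_i+2$. Let $\|U_i\|$ be the supremum of $|U_i|$ over $[r,2r]\times[T-\tau,T)$. Then (4.8) and (5.3) give
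$$y'=-(l+1)\gamma\,y+O\big(r^{\sigma-l-1}\|U_i\|\big)+O_\varepsilon(R^{\nu_i-l}).$$
Here we replaced $c_{il}$ by $y$, using $r^{\sigma-l}\le R^{\nu_i-l}$. Since $\mu'=-\gamma\mu$, integrating $(\mu^{-l-1}y)'$ from $t$ to $T$ yields
$$|e_{il}(t)|\le Cr^{\sigma-l}\big(1+\tau r^{-1}\|U_i\|\big)+C_\varepsilon\tau R^{\nu_i-l}. \tag{5.5}$$
This proves (5.4) when $U_i\equiv0$.

**Step 2: a second equation when $U_i\not\equiv0$.** Let $m$ be the least index with $L_{im}\ne0$. Put
$$\kappa=m\beta\in(0,1),\qquad\Lambda(t)=B_1(t)\,L_{im}\,\mu(t)^{(m+1)\beta}.$$
The function $\Lambda$ has a constant sign $\varsigma\in\{\pm1\}$, and $C^{-1}\le|\Lambda|\le C$. Also $\|U_i\|\le Cr^\kappa$.

All the other exponents in (4.7), including $m_i\beta$, exceed $\kappa$. Hence
$$|\bar u_i-\Lambda x^\kappa|\le\eta\,|\Lambda|x^\kappa,$$
where $\eta=\eta(\varepsilon,\tau)\to0$ as $\tau\to0$ with $\varepsilon$ fixed. We may assume $\eta\le1$. Setting
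$$\mathcal N=\max_{T-\tau\le t\le T}\ \max_{l<\sigma}|c_{il}(t)|\,r^l,$$
we obtain
$$g_i\bar u_i=\Lambda x^\kappa\big(P_i+O(r^\sigma+\eta\mathcal N)\big).$$

For $0\le l<\sigma$, define
$$y_l=(l+1)[M_i]_{l+1}-\varsigma\,r^{\kappa-1}[M_i]_{l+\kappa}.$$
By (5.1), $[x^\kappa P_i]_{l+1}=0$ and $[x^\kappa P_i]_{l+\kappa}=c_{il}$. Therefore (5.2) and (5.3) give
$$y_l=c_{il}+O(r^{\sigma-l}),\qquad y_l'=|\Lambda|\,r^{\kappa-1}(y_l+E_l),\qquad|E_l|\le Cr^{-l}(r^\sigma+\eta\mathcal N). \tag{5.6}$$

**Step 3: the case $U_i\not\equiv0$, $m_i<\sigma$.** Take $l=m_i$ in (5.6). By (4.1) and (4.2), $\mathcal N\le CR^{m_i}$. So, as $\tau\to0$ with $\varepsilon$ fixed, we have $E_l\to0$ and $y_l\to A_i>0$, uniformly on the time interval.

For small $\tau$ it follows that $y_l'\ge C^{-1}r^{\kappa-1}$, whereas $y_l(T)-y_l(T-\tau)\to0$. Hence $\tau r^{\kappa-1}\le1$ for small $\tau$. Then $\tau r^{-1}\|U_i\|\le C$, and (5.5) gives (5.4) for every $l\le m_i$.

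**Step 4: the case $U_i\not\equiv0$, $m_i=\sigma$.** Now $c_{il}(T)=0$ and $e_{il}=c_{il}$ for all $l<\sigma$. The equation in (5.6) is damped backward in time. With $k(t)=|\Lambda(t)|r^{\kappa-1}>0$, its solution is
$$y_l(t)=e^{-\int_t^Tk}\,y_l(T)-\int_t^Tk(t')\,e^{-\int_t^{t'}k}\,E_l(t')\,dt' .$$
Thus $|y_l(t)|\le|y_l(T)|+\sup|E_l|$, and $|y_l(T)|\le Cr^{\sigma-l}$. Multiplying by $r^l$ and maximizing over $t$ and $l$ gives
$$\mathcal N\le Cr^\sigma+C\eta\,\mathcal N .$$
For small $\tau$ we have $C\eta\le\frac12$, so $\mathcal N\le Cr^\sigma$. This gives (5.4) in the last remaining case.

### Conclusion

Since $r=\varepsilon R$, $R\le1$ and $\nu_i\le\sigma$, estimate (5.4) implies
$$|e_{il}(t)|\le\big(C\varepsilon^{\sigma-l}+C_\varepsilon\tau\big)R^{\nu_i-l}.$$
Choose $\varepsilon$ so that $C\varepsilon^{\sigma-l}\le\frac14$ for all integers $0\le l<\sigma$. Then choose $\tau$ so small that all the preceding estimates hold and $C_\varepsilon\tau\le\frac14$. We get
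$$|e_{il}(t)|\le\tfrac12R^{\nu_i-l}\qquad\text{for all }(i,l)\in\mathcal I,\ t\in[T-\tau,T].$$
But $R>0$, and the maximum in (4.2) is attained, so $|e_{il}(t)|=R^{\nu_i-l}$ for some $i,l,t$. This contradiction proves Theorem 1. ∎

## 6. Proof of Theorem 2

We drop the standing assumption of Sections 2–5. Statements (2.1) and (2.2) did not use it.

Suppose that $\int_0^T\|\Omega(t)\|_{C^s}^q\,dt<\infty$. The integrand is lower semicontinuous by (2.2), hence measurable. By Theorem 1, it suffices to bound $\|\Omega(t)\|_{C^\sigma}$ uniformly on $[0,T)$.

Fix $T'\in[T/2,T)$ and put
$$Z=1+\sup_{t\le T'}\|\Omega(t)\|_{C^\sigma}<\infty,\qquad Z_2=1+\sup_{t\le T'}\|\Omega(t)\|_{C^2}.$$
Constants below do not depend on $T'$. By (2.1), the curves stay in a fixed bounded set, so interpolation gives $Z_2\le CZ^{2/\sigma}$.

**Step 1: regularity in time.** We claim that
$$\min_{\xi_0\in\mathbb T}\|z_n(\cdot,t)-z_n(\cdot+\xi_0,t')\|_\infty\le CZ_2|t-t'|\qquad(t,t'\le T'). \tag{6.1}$$
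The left side satisfies the triangle inequality. So it suffices to prove (6.1), with a uniform constant, for each fixed $t$ and all $t'$ close enough to $t$.

By (2.2), the nearest‑point projection $\partial\Omega_n(t')\to\partial\Omega_n(t)$ is then an orientation‑preserving $C^1$ diffeomorphism. By (2.1), it moves points by at most $d=V|t-t'|$. Writing $z=z_n(\cdot,t)$, we obtain a $C^1$ parametrization $w$ of $\partial\Omega_n(t')$ with $\|w-z\|_\infty\le d$.

Both curves have total curvature at most $CZ_2$, since their lengths are bounded below. With $\mathbf t=z'/|z'|$, integration by parts gives, for $0\le\xi\le2\pi$,
$$\int_0^\xi|w'|\ \ge\ \int_0^\xi|z'|+\int_0^\xi\mathbf t\cdot(w-z)'\ \ge\ \int_0^\xi|z'|-CZ_2d .$$
The same inequality holds with $z$ and $w$ interchanged. Since $|z'|$ is constant, $\int_0^\xi|w'|$ differs from $\frac{\xi}{2\pi}\int_0^{2\pi}|w'|$ by at most $CZ_2d$. So $w$ is within $CZ_2d$ of a constant‑speed parametrization of $\partial\Omega_n(t')$. This proves (6.1).

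**Step 2: interpolation.** Put $s'=sq/(q+1)$. The hypothesis on $q$ says exactly that $s'>\sigma$. Let $\Delta_k$, $k\ge0$, be the Littlewood–Paley blocks on $\mathbb T$, and let $\tau_k=2^{-ks'}T/2$.

Any $t\le T'$ lies in a subinterval of $[0,T']$ of length $\tau_k$. By the integral bound, this subinterval contains a time $t'$ with $\|\Omega(t')\|_{C^s}\le C\tau_k^{-1/q}$. The seminorm $\|\Delta_k\,\cdot\|_\infty$ is invariant under shifts, so (6.1) gives
$$\|\Delta_kz_n(\cdot,t)\|_\infty\le CZ_2\tau_k+C2^{-ks}\tau_k^{-1/q}\le CZ_2\,2^{-ks'} .$$
Multiplying by $2^{k\sigma}$ and summing over $k$, we obtain
$$Z\le CZ_2\le CZ^{2/\sigma}.$$
Since $\sigma>2$, this bounds $Z$ independently of $T'$. Theorem 1 now excludes a splash at $T$. ∎
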